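\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}

\title{The minimum support problem for generalized Paley graphs of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the minimum support problem for the positive non-principal eigenvalue of the generalized Paley graphs $GP(q^2,d)$ with $d\mid(q+1)$, in every characteristic $p\ge 41$. For $3\le d\le (q+1)/2$, an eigenfunction has at least $2q-2$ nonzero values, with equality only for multiples of the difference of two intersecting canonical cliques. For Paley graphs, we classify the eigenfunctions with minimum support $q+1$ for all odd $q$, which answers a question of Goryainov, Masley, and Shalaginov, and we show that for $p\ge41$ the next possible size is $2q-2$. We view these graphs as block graphs of orthogonal arrays and turn the resulting line sums into algebraic relations on the support.
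\end{abstract}

\maketitle

\section{Introduction}

In this paper $q=p^e$ is a power of an odd prime $p$, and $d$ is a divisor of $q+1$ with $2\le d\le\frac{q+1}{2}$. We regard the field $\F_{q^2}$ as the affine plane $AG(2,q)$, and write $v_A$ for the characteristic vector of a set $A$.

The \emph{generalized Paley graph} $GP(q^2,d)$ has vertex set $\F_{q^2}$, two vertices being adjacent when their difference is a nonzero $d$-th power. For $d=2$ it is the \emph{Paley graph} $P_{q^2}$. The \emph{canonical cliques} are the lines $a\F_q+c$ with $a$ a nonzero $d$-th power. They form $m=\frac{q+1}{d}$ parallel classes, and the non-principal eigenvalues of the graph are $q-m$ and $-m$.

A \emph{$\theta$-eigenfunction} of a graph is a nonzero real eigenvector of its adjacency matrix with eigenvalue $\theta$, and its \emph{support} is the set of vertices where it does not vanish. The \emph{minimum support problem} \cite{SV} has two parts:
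\begin{itemize}
\item find the least size of the support of a $\theta$-eigenfunction;
\item describe the eigenfunctions attaining it, which are called \emph{optimal}.
\end{itemize}

Let $Q=\{u\in\F_{q^2}:u^{q+1}=1\}$. A \emph{circle} is a set $c+aQ$ with $a,c\in\F_{q^2}$ and $a\ne0$. Let $f_{a,c}$ be the function that vanishes outside this circle and satisfies
\[
f_{a,c}(c+au)=u^{(q+1)/2}\in\{1,-1\}\qquad(u\in Q).
\]
The following theorem collects what was known about the problem for our graphs.

\begin{thm}[\cite{GKSV,GSY}]\label{thm:known}
The minimum size of the support of a $(-m)$-eigenfunction of $GP(q^2,d)$ is $2m$, and every $(q-m)$-eigenfunction has at least $2(q+1-m)$ nonzero values. Each $f_{a,c}$ is an optimal eigenfunction of $P_{q^2}$. The eigenvalue of $f_{1,0}$ is $\frac{q-1}{2}$ if $q\equiv3\pmod4$, and $-\frac{q+1}{2}$ otherwise.
\end{thm}

For $d\ge3$, the work of Goryainov, Shalaginov, and Yip \cite{GSY} leaves the minimum for the eigenvalue $q-m$ undetermined. When $d=3$, for instance, the lower bound is $\frac43(q+1)$. Our main result settles both parts of the problem for this eigenvalue, for all $d$ and all but finitely many characteristics.

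\begin{thm}\label{thm:main}
Let $p\ge41$ and $d\ge3$. Every $(q-m)$-eigenfunction of $GP(q^2,d)$ has at least $2q-2$ nonzero values. Equality holds precisely for the nonzero multiples of $v_{C_1}-v_{C_2}$, where $C_1$ and $C_2$ are canonical cliques meeting in one point.
\end{thm}

In these characteristics, Theorem~\ref{thm:main} strengthens the theorem of Sziklai \cite{Szi} that all maximum cliques are canonical. Indeed, if $C$ is a maximum clique and $C'$ is the line through two of its points, then $v_C-v_{C'}$ lies in the $(q-m)$-eigenspace and has at most $2q-4$ nonzero values.

For $d=2$ the minimum is $q+1$, and Goryainov, Masley, and Shalaginov \cite[Problem 2]{GMS} asked for the optimal eigenfunctions. We answer this question and also determine the second smallest size of a support.

\begin{thm}\label{thm:paley}
Let $f$ be an eigenfunction of $P_{q^2}$ for a non-principal eigenvalue. Then $f$ is a multiple of some $f_{a,c}$ in each of the following cases:
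\begin{enumerate}
\item $f$ has at most $q+1$ nonzero values;
\item $p\ge41$ and $f$ has fewer than $2q-2$ nonzero values.
\end{enumerate}
\end{thm}

Two intersecting canonical cliques show that the bound in part (2) is sharp. Part (1) turns out to be a short consequence of the theorem of Blokhuis \cite{Blo} on maximum cliques. That deduction works only for supports of size exactly $q+1$, so part (2) and Theorem~\ref{thm:main} need a different method.

We start from the idea of Asgarli, Goryainov, Lin, and Yip \cite{AGLY}. They realize these graphs as block graphs of subarrays of the orthogonal array of $AG(2,q)$, and span the $(q-m)$-eigenspace by differences of canonical cliques. Consequently, a $(q-m)$-eigenfunction sums to zero on every line coming from an unused row of the array. For an integer-valued eigenfunction these relations hold over $\mathbb Z$, so their combinations can be divided by powers of $p$ before being reduced modulo $p$. This leads to our main tool. Write $j\preceq n$ if each base-$p$ digit of $j$ is at most the corresponding digit of $n$, and put $0^0=1$.

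\begin{thm}\label{thm:sums}
Let $f$ be an integer-valued $(q-m)$-eigenfunction of $GP(q^2,d)$, and let $h=\ell m-1$ with $1\le\ell\le d-1$. If $0\le i\le h$, and either $j\preceq q-1-h$ or $j=1$, then
\[
\sum_{s\in\F_{q^2}}f(s)\,s^{i+qj}=0\quad\text{in }\F_{q^2}.
\]
\end{thm}

We will deduce that a support of size at most $2q-2$ is covered, modulo $p$, by two lines or circles.

One may ask whether the number of rows of the array is all that matters. It is not: for general Peisert-type graphs (see Section~\ref{subsect:OA}), the bound $2q-2$ can fail, and optimal eigenfunctions need not be supported on conics.

\begin{thm}\label{thm:counter}
Suppose that $q>9$ is not a prime.
\begin{enumerate}
\item Some Peisert-type graph of type $(\frac qp+1,q)$ has a $(q-\frac qp-1)$-eigenfunction with only $2(q-\frac qp)$ nonzero values.
\item Some Peisert-type graph of type $(\frac{q-1}{2},q)$ has an optimal $(-\frac{q-1}{2})$-eigenfunction whose support is not contained in a conic, even a degenerate one.
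\end{enumerate}
\end{thm}

\subsection*{Outline of the paper}
Section~\ref{sect:prelim} contains background material. Theorem~\ref{thm:sums} is proved in Section~\ref{sect:sums} and applied in Section~\ref{sect:cover} to cover small supports by two lines or circles. We prove Theorems~\ref{thm:main} and~\ref{thm:paley} in Section~\ref{sect:proofs}, and Theorem~\ref{thm:counter} in Section~\ref{sect:counter}. Section~\ref{sect:open} lists what remains open.

\section{Preliminaries}\label{sect:prelim}

We discuss earlier work in \ref{subsect:MS}, orthogonal arrays in \ref{subsect:OA}, circles in \ref{subsect:circles}, and Gauss sums in \ref{subsect:gauss}. From now on we abbreviate $F=\F_{q^2}$ and $\bar s=s^q$.

\subsection{The minimum support problem}\label{subsect:MS}

The lower bounds in Theorem~\ref{thm:known} are instances of the weight-distribution bound of Krotov, Mogilnykh, and Potapov \cite{KMP}. The survey \cite{SV} covers many other families of graphs. De Bruyn, Goryainov, Xie, Yan, and Zullo \cite{DGXYZ} recently showed that both non-principal eigenspaces of $P_{q^2}$ have bases consisting of functions $f_{a,c}$. Eigenfunctions of our graphs that meet the weight-distribution bound give dual $3$-nets with one component on a line. Blokhuis, Korchm\'aros, and Mazzocca \cite{BKM} proved that the other two components of such a net lie on a conic when its order is less than $p$.

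Several of our tools have precedents. The passage from vectors of minimum weight to maximum cliques by linear fractional maps, used for Theorem~\ref{thm:paley}(1), goes back to van Lint and MacWilliams \cite{vLM}; see also \cite{GMS}. Chandler, Sin, and Xiang \cite{CSX} used Stickelberger's theorem to study Paley graphs $p$-adically. The polynomials $\Lambda(g)$ of Section~\ref{sect:cover} are the error evaluators familiar from Reed--Solomon decoding, and attaching a finite algebra to a linear functional is a classical device. The principle that small words of a dual evaluation code lie on curves of low degree appears, for example, in \cite{Cou}.

\subsection{Peisert-type graphs and orthogonal arrays}\label{subsect:OA}

A \emph{Peisert-type graph of type $(m,q)$} is a Cayley graph on the additive group of $F$ whose connection set is a union of $m\le q$ cosets of $\F_q^*$, one of them being $\F_q^*$. Thus $GP(q^2,d)$ has type $(\frac{q+1}{d},q)$. The lines in the $m$ chosen directions are the canonical cliques, and we call the remaining lines \emph{non-canonical}.

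The $q+1$ parallel classes of $AG(2,q)$ are the rows of an orthogonal array $OA(q+1,q)$, and the graph is the block graph of the $m$ chosen rows. This has the following consequence.

\begin{thm}[{\cite[Sections 3 and 4]{AGLY}}]\label{thm:AGLY}
The $(q-m)$-eigenspace of a Peisert-type graph of type $(m,q)$ is spanned by the vectors $v_C-v_{C'}$, where $C$ and $C'$ are parallel canonical cliques. It contains $v_C-\frac1q\mathbf 1$ for every clique $C$ of size $q$.
\end{thm}

Here and below we assume $m\ge2$.

\begin{lem}\label{lem:lines}
In a Peisert-type graph of type $(m,q)$, every $(q-m)$-eigenfunction sums to zero on each non-canonical line. A nonzero real function that sums to zero on each canonical clique is a $(-m)$-eigenfunction.
\end{lem}

\begin{proof}
A non-canonical line meets every canonical clique exactly once, so the first claim follows from Theorem~\ref{thm:AGLY}. For the second, add the sums over the $m$ canonical cliques through a vertex.
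\end{proof}

\subsection{Lines and circles}\label{subsect:circles}

Every line or circle is the zero set of an $\F_q$-valued function
\begin{equation}\label{eq:herm}
E(s)=As\bar s+Bs+\bar B\bar s+C,\qquad A,C\in\F_q,\quad B\in F,\quad (A,B)\neq(0,0),
\end{equation}
which we call its \emph{equation}. Conversely, the zero set of such a function is a line, a circle, or a point. Two distinct circles share at most two points.

For $\Phi\in F[x,Y]$, let $\widetilde\Phi$ be obtained by exchanging $x$ and $Y$ and raising all coefficients to the $q$-th power. Then $\widetilde\Phi(s,\bar s)=\Phi(s,\bar s)^q$ for $s\in F$.

\begin{lem}\label{lem:curve}
Let $q\ge41$. Suppose that $\Phi$ has degree $\rho\in\{1,2\}$ in each variable and that $\widetilde\Phi$ is a constant multiple of $\Phi$. Let $Z=\{s\in F:\Phi(s,\bar s)=0\}$. If $\rho=1$ or $|Z|>3q/2$, then $Z$ is contained in the union of two sets, each a line or a circle.
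\end{lem}

\begin{proof}
If $\widetilde\Phi=c\Phi$, then $c^{q+1}=1$, so after rescaling we have $\widetilde\Phi=\Phi$. For $\rho=1$, the function $\Phi(s,\bar s)$ then has the form \eqref{eq:herm}.

Let $\rho=2$. The surface $\mathbb P^1\times\mathbb P^1$ with the Frobenius map $\phi(x,y)=(y^q,x^q)$ is an elliptic quadric over $\F_q$, and the points $(s,\bar s)$ are rational. On it, $\Phi$ defines a $\phi$-invariant curve of bidegree $(2,2)$ and arithmetic genus $1$. An absolutely irreducible projective curve over $\F_q$ of arithmetic genus $g$ has at most $q+1+2g\sqrt q$ rational points \cite{AP}. Since $q+1+2\sqrt q<3q/2$, the polynomial $\Phi$ factors over the algebraic closure.

There are at most four components. If a component $\Gamma$ of bidegree $(i,j)$ is not $\phi$-invariant, then its rational points lie in $\Gamma\cap\phi(\Gamma)$, so it has at most $i^2+j^2\le5$ of them. An invariant component has bidegree $(1,1)$, so by the case $\rho=1$ it contributes at most a line or a circle to $Z$. As $q+1+15<3q/2$, there must be two invariant components, and these make up the whole curve.
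\end{proof}

The next lemma follows from the nonvanishing of Vandermonde determinants.

\begin{lem}\label{lem:vdm}
Let $g\colon F\to F$ have nonempty support $U$. Suppose that $\sum_{s\in U} g(s)s^n=0$ for $r$ consecutive integers $n$, where either $0\notin U$ or the first of these integers is $0$. Then $|U|\ge r+1$.
\end{lem}

\subsection{Gauss sums}\label{subsect:gauss}

Let $\psi$ be the canonical additive character of $F$ and $\omega$ its Teichm\"uller character, both with values in a finite extension of $\mathbb Q_p$. Thus $\omega(s)$ reduces to $s$ modulo the maximal ideal. Let $\nu$ be the valuation with $\nu(p)=1$, and let $\sigma(n)$ be the sum of the base-$p$ digits of $n$.

\begin{thm}[Stickelberger; see {\cite[Section 6.2]{Was}}]\label{thm:stick}
For $0<n<q^2-1$, the Gauss sum $G(n)=\sum_{z\in F^*}\omega(z)^{-n}\psi(z)$ satisfies $\nu(G(n))=\sigma(n)/(p-1)$.
\end{thm}

\section{Power sums of integral eigenfunctions}\label{sect:sums}

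In this section we combine the line sums of Lemma~\ref{lem:lines} with Theorem~\ref{thm:stick}. No lower bound on $p$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Put $\hat f(z)=\sum_s f(s)\psi(zs)$. We have $\hat f(0)=0$, which settles the case $i=j=0$. Choose $\alpha\in F^*$ with $\bar\alpha=-\alpha$. For $z\ne0$, the function $s\mapsto\psi(zs)$ is constant on each line parallel to $(\alpha/z)\F_q$. By Lemma~\ref{lem:lines}, $\hat f(z)=0$ unless $\alpha/z$ is a $d$-th power. Hence, with $N=(q^2-1)/d$, the sums $A(n)=\sum_{z\ne0}\omega(z)^{-n}\hat f(z)$ satisfy
\begin{equation}\label{eq:shift}
A(n+\ell N)=\omega(\alpha)^{-\ell N}A(n).
\end{equation}
Moreover,
\[
A(n)=G(n)\sum_{s\ne0}f(s)\omega(s)^n\quad(0<n<q^2-1),\qquad A(q^2-1)=q^2f(0).
\]
By Theorem~\ref{thm:stick}, $\nu(A(n))\ge\sigma(n)/(p-1)$ for all $0<n\le q^2-1$.

Now let $n=i+qj>0$. We have $\ell N=(q-1-h)+qh$, so $\sigma(\ell N)=e(p-1)$. Also
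\[
n+\ell N=(i+q-1-h)+q(j+h),
\]
where both brackets are at most $q-1$; for $j=1$ this uses $m\ge2$. In particular, $n+\ell N\le q^2-1$.

We claim that adding $n$ and $\ell N$ in base $p$ produces at most $e-1$ carries. The first bracket produces at most $e-1$ carries, and if $j\preceq q-1-h$, the second produces none. If $j=1$, let $p^k$ be the exact power of $p$ dividing $h+1$. The second bracket then produces $k$ carries. The last $k$ digits of $q-1-h$ are zero, so the first bracket produces at most $e-1-k$. This proves the claim.

Each carry lowers the digit sum by $p-1$, so $\sigma(n+\ell N)\ge\sigma(n)+p-1$. By \eqref{eq:shift}, $\nu(A(n))\ge\nu(G(n))+1$. Therefore $\sum_{s\ne0}f(s)\omega(s)^n$ has positive valuation, and its reduction $\sum_sf(s)s^n$ is zero.
\end{proof}

\section{Covering a small support by lines and circles}\label{sect:cover}

This section is devoted to the following result.

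\begin{prop}\label{prop:cover}
Let $p\ge41$, and let $f$ be an integer-valued $(q-m)$-eigenfunction of $GP(q^2,d)$. Suppose that $S=\{s\in F:p\nmid f(s)\}$ has size $w$ with $0<w\le2q-2$. Then $S$ is contained in the union of two sets, each a line or a circle.
\end{prop}

We keep these hypotheses for the whole section and read the values of $f$ modulo $p$.

\subsection{Algebraic relations on the support}

Call $h=\ell m-1$ \emph{central} if $\ell\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$. If $h$ is central, then so is $q-1-h$, and
\begin{equation}\label{eq:central}
\frac{q-2}{3}\le h<\frac{2q}{3},\qquad\text{so that}\qquad \frac{hp}{q}\ge13.
\end{equation}
Given a central $h$, write $q-1-h=\sum_{t=0}^{e-1}b_tp^t$ in base $p$. Then $b_{e-1}\ge13$ by \eqref{eq:central}. Replacing $h$ by $q-1-h$ replaces $b_t$ by $p-1-b_t$. Thus, for each $t$, there is a central $h$ with $b_t\ge\frac{p-1}{2}\ge20$.

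For $0\le t<e$, put $y_t(s)=\bar s^{\,p^t}$, and let $y(s)=(y_0(s),\dots,y_{e-1}(s))$. Note that
\[
y_t(s)^p=y_{t+1}(s)\quad(t<e-1),\qquad y_{e-1}(s)^p=s.
\]
We say that $\Psi\in F[x,Y_0,\dots,Y_{e-1}]$ \emph{vanishes on $S$} if $\Psi(s,y(s))=0$ for all $s\in S$. We call $\Psi$ \emph{primitive} if its coefficients in $F[x]$ have no common factor.

\begin{lem}\label{lem:key}
For each $t$ there is a primitive polynomial $\Phi_t\in F[x,Y_t]$, of degree $\rho_t$ in $Y_t$ and degree $\delta_t$ in $x$, with the following properties.
\begin{enumerate}
\item $\Phi_t$ vanishes on $S$, and we have $1\le\rho_t\le5$ and $\delta_t\le w/6$.
\item $\Phi_t$ divides every polynomial in $F[x,Y_t]$ that vanishes on $S$ and has degree at most $5$ in $Y_t$ and at most $q/3$ in $x$.
\item Let $h$ be central, and let $I$ be a nonempty set of indices with $b_t\ge9$ for all $t\in I$. Then there is an integer $\rho$ with $\max_{t\in I}\rho_t\le\rho\le5$ such that
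\begin{equation}\label{eq:height}
\sum_{t\in I}(b_t-2\rho+2)\,\delta_t\le w-\rho(h+2).
\end{equation}
If $I=\{t\}$, then we can take $\rho=\rho_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $w/6<q/3$, properties (1) and (2) determine $\Phi_t$ up to a constant factor. Every index $t$ belongs to some set $I$ as in (3). It therefore suffices to fix $h$ and $I$, and to construct polynomials $\Phi_t$ for $t\in I$ satisfying all three properties. We write $Y=(Y_t)_{t\in I}$ and $L=F(x)$. Call a polynomial in $L[Y]$ \emph{admissible} if its degree in each $Y_t$ is at most $b_t$.

\emph{Step 1: a linear functional.} Let $P=\prod_{s\in S}(x-s)$. For $g\in F[Y]$ put
\[
\Lambda(g)=P\sum_{s\in S}\frac{f(s)\,g(y(s))}{x-s}\in F[x],
\]
and extend $\Lambda$ to an $L$-linear map $L[Y]\to L$. For $\Psi\in F[x,Y]$ and $s\in S$ we have
\begin{equation}\label{eq:value}
\Lambda(\Psi)(s)=f(s)P'(s)\,\Psi(s,y(s)),\qquad\text{where } f(s)P'(s)\ne0.
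\end{equation}
For $g\in F[Y]$, the coefficient of $x^{-i-1}$ in the expansion of $\Lambda(g)/P$ at infinity is $\sum_s f(s)s^ig(y(s))$. So Theorem~\ref{thm:sums} gives
\begin{equation}\label{eq:degree}
\deg\Lambda(g)\le w-h-2\qquad\text{for all admissible }g\in F[Y].
\end{equation}
Since $\Lambda(1)\ne0$, we get $w\ge h+2>q/3$. As $q/3\le h+1$, \eqref{eq:value} and \eqref{eq:degree} also give the following.
\begin{itemize}
\item[$(*)$] If $\Psi\in F[x,Y]$ is admissible, vanishes on $S$, and has degree at most $q/3$ in $x$, then $\Lambda(\Psi)=0$.
\end{itemize}
Indeed, $\Lambda(\Psi)$ has $w$ roots and degree at most $w-1$.

\emph{Step 2: a finite algebra.} Since $6(\lfloor q/3\rfloor+1)>w$, for each $t\in I$ some nonzero $\Psi_t\in F[x,Y_t]$ of degree $n_t\le5$ in $Y_t$ and at most $q/3$ in $x$ vanishes on $S$. We have $n_t\ge1$ because $w>q/3$. The algebra $R=L[Y]/(\Psi_t:t\in I)$ has a basis consisting of the monomials of degree less than $n_t$ in each $Y_t$. Let $\lambda\colon R\to L$ be the linear map that agrees with $\Lambda$ on this basis. By $(*)$, $\Lambda$ vanishes on every admissible product of $\Psi_t$ with a monomial in $Y$. Induction on the total degree now shows that $\lambda$ and $\Lambda$ agree on all admissible polynomials.

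The radical of the bilinear form $\lambda(uv)$ is an ideal of $R$ contained in the kernel of $\lambda$. Let $\mathcal A$ be the quotient of $R$ by this ideal, and put $\rho=\dim_L\mathcal A$. Then $\rho\ge1$, and the form is nondegenerate on $\mathcal A$.

Choose a basis $\mu_1,\dots,\mu_\rho$ of $\mathcal A$ consisting of monomials of degree at most $4$ in each variable. The products $\mu_i\mu_j$ are admissible, so $\det(\Lambda(\mu_i\mu_j))\ne0$. By \eqref{eq:value}, this matrix has rank at most $1$ at each $s\in S$. Its determinant is therefore divisible by $P^{\rho-1}$, and by \eqref{eq:degree} the quotient has degree at most
\[
\rho(w-h-2)-(\rho-1)w=w-\rho(h+2).
\]
Since $h+2>w/6$, we obtain $\rho\le5$.

Let $\Phi_t$ be the minimal polynomial of $Y_t$ in $\mathcal A$ over $L$, scaled to be primitive in $F[x,Y_t]$. Then $1\le\rho_t\le\rho$, with $\rho_t=\rho$ if $I=\{t\}$.

\emph{Step 3: the three properties.} As $\rho_t\le\rho$, we may now choose the $\mu_i$ to have degree at most $\rho-1$ in each variable. With new variables $Z=(Z_t)_{t\in I}$, put
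\[
g=\prod_{t\in I}(Z_t-Y_t)^{b_t-2\rho+2},\qquad D=\det\big(\Lambda(g\mu_i\mu_j)\big)\in F[x,Z],
\]
where $\Lambda$ is applied to the coefficient of each monomial in $Z$. These coefficients are admissible. Exactly as in Step 2, $D/P^{\rho-1}$ is a polynomial of degree at most $w-\rho(h+2)$ in $x$.

On the other hand, $D$ is the Gram determinant $\det(\lambda(\mu_i\mu_j))$ times the determinant of multiplication by $g$ on $\mathcal A[Z]$. That is,
\[
D=\det\big(\lambda(\mu_i\mu_j)\big)\prod_{t\in I}\chi_t(Z_t)^{b_t-2\rho+2},
\]
where $\chi_t$ is the characteristic polynomial of multiplication by $Y_t$ on $\mathcal A$. So $D\ne0$, and the primitive polynomial $\prod_t\Phi_t(x,Z_t)^{b_t-2\rho+2}$ divides $D/P^{\rho-1}$ in $L[Z]$. By Gauss's lemma it does so in $F[x,Z]$. Comparing degrees in $x$ proves \eqref{eq:height}.

For (1), note that $\Lambda(\Phi_t)=\lambda(\Phi_t)=0$, so $\Phi_t$ vanishes on $S$ by \eqref{eq:value}. Also, \eqref{eq:height} gives $(11-2\rho)\delta_t\le(6-\rho)w/6$, and hence $\delta_t\le w/6$.

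Finally, let $\Psi$ be as in (2). Each $\Psi\mu_i$ has degree at most $9$ in every variable of $Y$, so $\lambda(\Psi\mu_i)=0$ by $(*)$. Hence $\Psi=0$ in $\mathcal A$, and $\Phi_t$ divides $\Psi$ by Gauss's lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cover}}

The relation $y_{e-1}(s)^p=s$ forces $\delta_{e-1}$ to be large. This leaves so little room in \eqref{eq:height} that each $\Phi_{t+1}$ must be the Frobenius image of $\Phi_t$, which in turn makes $\delta_0$ bounded.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Since $\rho_{e-1}<p$, the polynomial $\Phi_{e-1}(u^p,u)\in F[u]$ is nonzero. It has the $w$ distinct roots $y_{e-1}(s)$, so
\begin{equation}\label{eq:top}
p\,\delta_{e-1}\ge w-\rho_{e-1}.
\end{equation}

Fix an index $t$, choose a central $h$ with $b_t\ge\frac{p-1}{2}$, and apply Lemma~\ref{lem:key}(3) to $I=\{t,e-1\}$. Put $\tau=hp/q$, so that $13\le\tau<2p/3$. The leading digit $p-1-b_{e-1}$ of $h$ is at most $\tau$. Multiplying \eqref{eq:height} by $p$ and using \eqref{eq:top}, we get
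\begin{equation}\label{eq:room}
\begin{split}
(b_t-2\rho+2)\,p\,\delta_t&\le(p-b_{e-1}+2\rho-2)(w-\rho)-\rho p(h+1)\\
&<\tau(w-\rho q)+(2\rho-1)w,
\end{split}
\end{equation}
where the left side is to be replaced by $0$ when $t=e-1$. If $\rho\ge3$, the right side is less than $(24-9\rho)q<0$, which is impossible. Hence $\rho\le2$. In particular, the case $t=e-1$ of \eqref{eq:room} and \eqref{eq:height} gives
\begin{equation}\label{eq:last}
\rho_{e-1}\le2,\qquad w>\frac{13q}{8}\ \text{ if }\rho_{e-1}=2,\qquad \delta_{e-1}<\frac{4q}{p-5}.
\end{equation}

For $t<e-1$, let $\Phi_t^*\in F[x,Y_{t+1}]$ be obtained from $\Phi_t$ by raising each of its coefficients in $F[x]$ to the $p$-th power and renaming the variable. It is primitive, vanishes on $S$, and has degree $p\delta_t$ in $x$. We claim that $\Phi_{t+1}$ is a constant multiple of $\Phi_t^*$. We use downward induction on $t$, so we may assume that $\rho_{t+1}=\rho_{e-1}$. There are two cases for the value of $\rho$ in \eqref{eq:room}.

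\begin{itemize}
\item Suppose that $\rho=1$. Then $\rho_t=\rho_{t+1}=1$; write $\Phi_t=vY_t-u$ and $\Phi_{t+1}=v_1Y_{t+1}-u_1$. Since $w-q<w/2$, \eqref{eq:room} gives
\[
p\delta_t<\frac{2p+6}{3(p-1)}\,w\le\frac{11}{15}\,w.
\]
The polynomial $u^pv_1-v^pu_1$ vanishes on $S$ and has degree at most $p\delta_t+\delta_{t+1}<(\frac{11}{15}+\frac16)w<w$. So it is zero, and the claim follows by primitivity.

\item Suppose that $\rho=2$. Then \eqref{eq:room} gives $18\,p\delta_t<6q$, so $\Phi_{t+1}$ divides $\Phi_t^*$ by Lemma~\ref{lem:key}(2). The claim follows by primitivity unless $\rho_t=2$ and $\rho_{t+1}=1$. In that case let $r\in F(x)$ be the root of $\Phi_{t+1}$. Then $r^{1/p}$ is a root of $\Phi_t$. It is purely inseparable of degree at most $2<p$ over $F(x)$, so $r^{1/p}=u/v$ with coprime $u,v\in F[x]$. Thus $\Phi_{t+1}$ is a constant multiple of $v^pY_{t+1}-u^p$. It follows that $vY_t-u$ vanishes on $S$, and its degree in $x$ is at most $q/3$. By Lemma~\ref{lem:key}(2), this contradicts $\rho_t=2$.
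\end{itemize}

The claim gives $\rho_0=\rho_{e-1}$ and $\delta_{e-1}=p^{e-1}\delta_0$. By \eqref{eq:last}, $\rho_0\le2$ and $\delta_0<\frac{4p}{p-5}<5$. The polynomial $\widetilde\Phi_0$ vanishes on $S$, and has degree $\delta_0$ in $Y_0$ and $\rho_0$ in $x$. By Lemma~\ref{lem:key}(2) it is divisible by $\Phi_0$. Therefore $\delta_0=\rho_0$, and $\widetilde\Phi_0$ is a constant multiple of $\Phi_0$. If $\rho_0=2$, then $w>3q/2$ by \eqref{eq:last}. Lemma~\ref{lem:curve} completes the proof.
\end{proof}

\section{Eigenfunctions of small support}\label{sect:proofs}

We first explain how to pass from real to integral eigenfunctions. Let $p\ge41$, and let $f$ be a $(q-m)$-eigenfunction of $GP(q^2,d)$ whose support $T$ has size at most $2q-2$. The vectors in this eigenspace that vanish outside $T$ are the solutions of a linear system over $\mathbb Q$. So one of them is integer-valued and not divisible by $p$. Let $f_0\colon F\to\F_p$ be its reduction, and let $S\subset T$ be the support of $f_0$.

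The function $f_0$ sums to zero on non-canonical lines, and all its translates satisfy the identities of Theorem~\ref{thm:sums}. By Proposition~\ref{prop:cover}, $S\subset\gamma_1\cup\gamma_2$, where $\gamma_1\neq\gamma_2$ are lines or circles. Let $E_1$ and $E_2$ be their equations, as in \eqref{eq:herm}. Then $f_0E_2$ is an $\F_q$-valued function with support $S\setminus\gamma_2\subset\gamma_1$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:twolines}
Let $d\ge3$ and $q>8$. Let $g$ be a function from $F$ to any field that sums to zero on non-canonical lines and vanishes outside the union of two distinct lines $\gamma_1$ and $\gamma_2$. Then there is a constant $c$ such that $g=c$ on $\gamma_1\setminus\gamma_2$ and $g=-c$ on $\gamma_2\setminus\gamma_1$.
\end{lem}

\begin{proof}
A point $z\in\gamma_1\setminus\gamma_2$ lies on at least $q-1-m$ non-canonical lines parallel to neither $\gamma_1$ nor $\gamma_2$. Each of them meets $\gamma_2\setminus\gamma_1$ in a point where $g$ equals $-g(z)$. Since $m\le\frac{q+1}{3}$, we have $q-1-m>q/2$. So $-g(z)$ is the value of $g$ on more than half of $\gamma_2$, and it does not depend on $z$. The same holds with the two lines exchanged.
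\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\ge2$, there are canonical cliques $C_1$ and $C_2$ meeting in one point. For any such pair, $v_{C_1}-v_{C_2}$ is a $(q-m)$-eigenfunction by Theorem~\ref{thm:AGLY}, and it has $2q-2$ nonzero values. Now let $f$ be any $(q-m)$-eigenfunction with $|T|\le2q-2$, and use the notation above.

Suppose that $\gamma_1$ is a circle. After a translation, it is given by $s\bar s=\kappa$ with $\kappa\ne0$. Apply Theorem~\ref{thm:sums} with $h=q-m$ and $j\in\{0,1\}$. This gives
\[
\sum_{s\in\gamma_1}f_0(s)E_2(s)s^n=0\qquad(0\le n\le h-1).
\]
Taking $q$-th powers, we get the same identity with $-n$ in place of $n$. Since $2h-1\ge q+1$, Lemma~\ref{lem:vdm} shows that $f_0E_2=0$. Thus $S\subset\gamma_2$, and we may replace $\gamma_1$ by any line other than $\gamma_2$. Treating $\gamma_2$ in the same way, we may assume that both $\gamma_1$ and $\gamma_2$ are lines.

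Apply Lemma~\ref{lem:twolines} to $f_0$. The constant $c$ is nonzero, because $\sum_sf_0(s)=0$ forces $|S|\ge2$. So $S$ contains the symmetric difference of $\gamma_1$ and $\gamma_2$. As $S\subset T$ and $|T|\le2q-2$, the two lines meet and $T$ equals their symmetric difference. Lemma~\ref{lem:twolines} now applies to $f$ itself and gives $f=c'(v_{\gamma_1}-v_{\gamma_2})$ with $c'\ne0$. The sums of $f$ over $\gamma_1$ and $\gamma_2$ are $\pm c'(q-1)\ne0$, so both lines are canonical by Lemma~\ref{lem:lines}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:paley}}

Now $d=2$ and $m=\frac{q+1}{2}$. Let $\eta$ be the quadratic character of $F$, with $\eta(0)=0$. Multiplication by a non-square maps $P_{q^2}$ to its complement, so it exchanges the two non-principal eigenspaces. It also permutes the functions $f_{a,c}$. Thus it suffices to treat the eigenvalue $\frac{q-1}{2}$.

Put $\varepsilon(a)=(-1)^m\eta(a)$. By Theorem~\ref{thm:known}, $f_{a,c}$ has eigenvalue $\frac{q-1}{2}$ when $\varepsilon(a)=1$. For distinct $u,v\in Q$ we have $(u-v)^{q-1}=-1/(uv)$, and therefore
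\begin{equation}\label{eq:circle}
\eta(au-av)=\varepsilon(a)\,u^mv^m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:paley}]
Let $f$ be a $\frac{q-1}{2}$-eigenfunction with support $T$.

(1) Since $\sum_sf(s)=0$, the eigenvalue equation reads
\[
\sum_s\eta(z-s)f(s)=qf(z)\qquad(z\in F).
\]
Scale $f$ so that $\max|f|=1$, and take $z$ with $|f(z)|=1$. The left side has at most $q$ nonzero terms. Hence $|T|=q+1$, and $f(s)=\eta(z-s)f(z)$ for all $s\in T\setminus\{z\}$. In particular $|f|=1$ on $T$, so this holds for every $z\in T$.

Translate so that $0\in T$. For distinct nonzero $s,z\in T$ we get
\[
\eta(s^{-1}-z^{-1})=\eta(z-s)\eta(s)\eta(z)=1.
\]
So the inverses of the nonzero elements of $T$ form a clique of size $q$. By \cite{Blo}, every such clique is a line. This line misses $0$, so it has an equation $Bz+\bar B\bar z=1$. Then $T$ is given by $s\bar s=B\bar s+\bar Bs$, and so it is a circle $c+aQ$. By \eqref{eq:circle}, the function $g(u)=f(c+au)u^m$ satisfies $g(u)g(v)=\varepsilon(a)$ for all distinct $u,v\in Q$. As $|Q|\ge3$, it is constant.

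(2) Let $p\ge41$ and $|T|<2q-2$. We first show that $T$ contains a circle $c+aQ$ with $\varepsilon(a)=1$. We use the notation from the beginning of this section, and Theorem~\ref{thm:sums} with $h=\frac{q-1}{2}$, which allows $j\in\{0,1,h-1,h\}$.

After a translation, we have either $\bar s=\kappa/s$ on $\gamma_1$ or $\bar s=\kappa s$ on $\gamma_1$, with $\kappa\ne0$. Theorem~\ref{thm:sums} gives
\[
\sum_{s\in\gamma_1}f_0(s)E_2(s)s^i\bar s^{\,j}=0\qquad(0\le i\le h-1,\ j\in\{0,h-1\}).
\]
In either case, these are $2h-1=q-2$ consecutive power sums. By Lemma~\ref{lem:vdm}, $S\setminus\gamma_2$ is empty or has at least $q-1$ points. The same is true of $S\setminus\gamma_1$. Since $|S|<2q-2$, we may assume that $S\subset\gamma_1$. Applying the same argument to $f_0$, with $0\le i\le h$ and $j\in\{0,h\}$, we get $|S|\ge q+1$. So $S$ is a circle $c+aQ$.

Each of the $m$ non-canonical lines through a point of $S$ contains a second point of $S$. Thus every point of $S$ is non-adjacent to at least $m$ other points of $S$. If $\varepsilon(a)=-1$, this number would be $m-1$ by \eqref{eq:circle}. Hence $\varepsilon(a)=1$.

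Now $f-f(c+a)f_{a,c}$ lies in the same eigenspace and vanishes outside $T\setminus\{c+a\}$. If it were nonzero, its support would contain a second circle by what we have just proved. This would give $|T|\ge2(q+1)-2$, a contradiction.
\end{proof}

\section{Counterexamples among Peisert-type graphs}\label{sect:counter}

The first construction uses a subspace as a non-canonical clique, as in \cite[Section 5]{AGLY}. The second twists a hyperbola by the Frobenius automorphism.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Let $H$ be an additive subgroup of index $p$ in $\F_q$, let $\alpha\in F\setminus\F_q$, and put $C=H\oplus\alpha\F_p$. The set $C\setminus\{0\}$ meets exactly $\frac qp+1$ cosets of $\F_q^*$, namely those represented by $1$ and by the elements of $\alpha+H$. Both $C$ and $\F_q$ are cliques of size $q$ in the corresponding Peisert-type graph. By Theorem~\ref{thm:AGLY}, $v_C-v_{\F_q}$ is the required eigenfunction.

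(2) Use coordinates $(x,y)$ on $AG(2,q)$, and let $\chi$ be the quadratic character of $\F_q$. Choose the $m=\frac{q-1}{2}$ slopes $k$ with $\chi(-k)=-1$. After a linear change of coordinates, they define a Peisert-type graph of type $(m,q)$. Put $f(u,u^{-p})=\chi(u)$ for $u\in\F_q^*$, and $f=0$ elsewhere. The points with parameters $u\ne v$ determine the slope
\[
k=-\frac{(u-v)^{p-1}}{(uv)^p},\qquad\text{for which}\qquad\chi(-k)=\chi(uv).
\]
So two points of the support are adjacent exactly when $f$ has opposite signs at them. It follows that the $m$ neighbors of a point within the support lie on $m$ different canonical cliques through it. Hence $f$ sums to zero on each canonical clique, and it is a $(-m)$-eigenfunction by Lemma~\ref{lem:lines}.

Any $(-m)$-eigenfunction has at least $2m$ nonzero values, since a graph on $n$ vertices has least eigenvalue at least $-n/2$. Therefore $f$ is optimal. Finally, a conic containing the support would give a linear relation among the functions $u^n$ on $\F_q^*$ with $n\in\{-2p,-p,1-p,0,1,2\}$. These are distinct characters because $2p+2<q-1$, so there is no such relation.
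\end{proof}

\section{Open problems}\label{sect:open}

Two questions remain. We have not optimized the constant $41$, but Lemma~\ref{lem:key} needs large base-$p$ digits, so the smallest characteristics appear to require another argument.

\begin{question}
Do Theorem~\ref{thm:main} and Theorem~\ref{thm:paley}(2) hold for $3\le p\le37$?
\end{question}

For $d\ge3$, Theorem~\ref{thm:known} gives the minimum support for the eigenvalue $-m$, but our method does not describe the optimal eigenfunctions. Theorem~\ref{thm:counter}(2) shows that the answer for Peisert-type graphs cannot consist of conics alone.

\begin{prob}
Classify the $(-m)$-eigenfunctions with exactly $2m$ nonzero values in $GP(q^2,d)$ for $d\ge3$, and more generally in Peisert-type graphs of type $(m,q)$.
\end{prob}

\begin{thebibliography}{99}

\bibitem{AGLY} S.~Asgarli, S.~Goryainov, H.~Lin, and C.~H. Yip. The EKR-module property of pseudo-Paley graphs of square order. \emph{Electron. J. Combin.}, 29(4):P4.33, 2022.

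\bibitem{AP} Y.~Aubry and M.~Perret. A Weil theorem for singular curves. In \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, pages 1--7. de Gruyter, 1996.

\bibitem{Blo} A.~Blokhuis. On subsets of $GF(q^2)$ with square differences. \emph{Indag. Math.}, 46:369--372, 1984.

\bibitem{BKM} A.~Blokhuis, G.~Korchm\'aros, and F.~Mazzocca. On the structure of 3-nets embedded in a projective plane. \emph{J. Combin. Theory Ser. A}, 118:1228--1238, 2011.

\bibitem{CSX} D.~B. Chandler, P.~Sin, and Q.~Xiang. The Smith and critical groups of Paley graphs. \emph{J. Algebraic Combin.}, 41:1013--1022, 2015.

\bibitem{Cou} A.~Couvreur. The dual minimum distance of arbitrary-dimensional algebraic-geometric codes. \emph{J. Algebra}, 350:84--107, 2012.

\bibitem{DGXYZ} B.~De~Bruyn, S.~Goryainov, Y.~Xie, W.~Yan, and F.~Zullo. Fourier bases from optimal eigenfunctions of Paley graphs of square order. arXiv:2611.25727, 2026.

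\bibitem{GKSV} S.~Goryainov, V.~V. Kabanov, L.~Shalaginov, and A.~Valyuzhenich. On eigenfunctions and maximal cliques of Paley graphs of square order. \emph{Finite Fields Appl.}, 52:361--369, 2018.

\bibitem{GMS} S.~Goryainov, A.~Masley, and L.~Shalaginov. On a correspondence between maximal cliques in Paley graphs of square order. \emph{Discrete Math.}, 345:112853, 2022.

\bibitem{GSY} S.~Goryainov, L.~Shalaginov, and C.~H. Yip. On eigenfunctions and maximal cliques of generalised Paley graphs of square order. \emph{Finite Fields Appl.}, 87:102150, 2023.

\bibitem{KMP} D.~S. Krotov, I.~Yu. Mogilnykh, and V.~N. Potapov. To the theory of $q$-ary Steiner and other-type trades. \emph{Discrete Math.}, 339:1150--1157, 2016.

\bibitem{vLM} J.~H. van Lint and F.~J. MacWilliams. Generalized quadratic residue codes. \emph{IEEE Trans. Inform. Theory}, 24:730--737, 1978.

\bibitem{SV} E.~Sotnikova and A.~Valyuzhenich. Minimum supports of eigenfunctions of graphs: a survey. \emph{Art Discrete Appl. Math.}, 4(2):P2.09, 2021.

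\bibitem{Szi} P.~Sziklai. On subsets of $GF(q^2)$ with $d$th power differences. \emph{Discrete Math.}, 208/209:547--555, 1999.

\bibitem{Was} L.~C. Washington. \emph{Introduction to Cyclotomic Fields}. Springer, second edition, 1997.

\end{thebibliography}

\end{document}
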